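\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{braket}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Generation of exact NOON states with inverse polynomial probability\\ in passive waveguide arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $N\ge3$, we construct a passive array of at most $N+4$ waveguides that turns Fock states into an exact $N$-photon NOON state. A single pattern of photon counts heralds the state, without feed-forward, with probability above $10^{-3}(N+1)^{-7/2}$. The probability of the best earlier passive family decays faster than any power of $N$. We also prove that no passive array with Fock inputs exceeds $9\sqrt{\ln N/N}$, so the optimal probability lies between two inverse powers of $N$. The construction uses $O(N^3)$ photons; a second array reaches probability $e^{-O(\ln^3N)}$ with $O(N\ln^3N)$ photons.
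\end{abstract}

\section{Introduction}
Entangled states of many photons are a basic resource of quantum metrology and imaging. Photons do not interact in a linear medium, so such states are usually heralded: part of the light is measured, and certain outcomes announce that the rest is in the desired state \cite{forbes}. A standard target is the NOON state \cite{dowling},
\begin{equation}\label{noon}
\ket{\mathrm{NOON}}=\frac{1}{\sqrt2}\left(\ket{N,0}+e^{i\phi}\ket{0,N}\right).
\end{equation}

Soto-Eguibar and Moya-Cessa \cite{soto} obtained it for $N=3$ by detecting vacuum in one of three coupled waveguides; their amplitudes give the success probability $4/9$. Passive schemes for general $N$ have long been known \cite{kok,fiurasek,zou,pryde}, but their probabilities fall at least exponentially. For instance, the multiport of Pryde and White gives $2N!/N^N$. Small cases have been optimized algebraically and numerically \cite{vanmeter,parellada}. Cable and Dowling \cite{cd} found an efficient scheme based on two large Fock states. It uses feed-forward and gives approximate NOON states with a fluctuating photon number, and its passive version is also approximate \cite{clm}.

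The best exact passive family known to us is the recent modular comb of Armezzani \emph{et al.} \cite{comb}, which improves exponentially on the earlier ones. We show below that its probability is still at most $4N^{5/2}e^{-2\sqrt N}$.

We work in the setting of Refs.~\cite{vanmeter,comb}. A product of Fock states enters a fixed lossless array, and photons are counted in all guides but two. The success probability is the total probability of the outcomes that leave these two guides exactly in a state \eqref{noon}. Let $P_N$ be its supremum over all arrays and inputs. Our main result is
\begin{equation}\label{main}
\frac{10^{-3}}{(N+1)^{7/2}}<P_N\le 9\sqrt{\frac{\ln N}{N}}\qquad\text{for all }N\ge3 .
\end{equation}
For the lower bound we start from the approximate scheme of Refs.~\cite{cd,clm} and remove its error completely with about $N/2$ weak filters. The main point is that all these filters together cost only a constant factor in probability.

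Section 2 solves the array of filters in closed form. Section 3 uses it to herald the NOON state and gives the lower bound. Section 4 bounds the modular comb and derives the upper bound. Section 5 describes an array that needs far fewer photons, and Section 6 contains the conclusions. Two estimates are proved in the Appendix.

\section{The filtering array}
Light in a passive array evolves under the Hamiltonian ($\hbar=1$)
\begin{equation}
\hat H(t)=\sum_{j,k}H_{jk}(t)\,\hat a_j^\dagger\hat a_k ,
\end{equation}
where $t$ is the propagation coordinate and the Hermitian matrix $H_{jk}(t)$ is fixed in advance. The creation operators are transformed by a unitary matrix, and any unitary can be built from directional couplers and phase shifts \cite{reck}. We denote each guide and its creation operator by the same letter, and write states as polynomials acting on the vacuum \cite{vanmeter}. A coupler is then a linear substitution. Finding no photon in a guide $w$ sets $w=0$, and finding one photon extracts the coefficient of $w$. Conditional states are left unnormalized, so their squared norms are probabilities.

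We inject $n$ photons in a guide $C$ and one photon in each of the guides $w_1,\dots,w_d$, where $n\ge3d$. The guides $v_1,\dots,v_d$ start empty. The array acts in three stages.
\begin{enumerate}
\item Each single photon is split, $w_j\to\sqrt{1-\sigma_j}\,w_j+\sqrt{\sigma_j}\,v_j$.
\item The guides $v_j$ are mixed, and vacuum is detected in all outputs except one, called $D$. This gives $v_j\to u_jD$, where $(u_1,\dots,u_d)$ is a unit vector of our choice.
\item For $j=1,\dots,d$ in turn, a coupler acts as $C\to t_jC+r_jw_j$, $w_j\to t_jw_j-r_jC$, with $t_j,r_j>0$ and $t_j^2+r_j^2=1$. One photon is detected in $w_j$.
\end{enumerate}
No measured guide is used again, so all detectors may be placed at the end. The third stage by itself is the known single-photon catalysis, or Fock filter \cite{lvovsky,sanaka}. The first two stages let it also transfer a photon to $D$.

Put $\alpha_j=t_j^2/r_j^2$. Filter $j$ sends $C^\nu$ to the coefficient of $w$ in
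\[
\left[\sqrt{1-\sigma_j}\,(t_jw-r_jC)+\sqrt{\sigma_j}\,u_jD\right](t_jC+r_jw)^\nu ,
\]
that is,
\begin{equation}\label{step}
C^\nu\to\sqrt{1-\sigma_j}\;t_j^{\nu-1}r_j^2\left[(\alpha_j-\nu)\,C^\nu+\frac{u_j}{r_j}\sqrt{\frac{\sigma_j}{1-\sigma_j}}\;\nu\,C^{\nu-1}D\right].
\end{equation}
We call the first term a stay and the second a transfer. These maps do not commute. Their product is nevertheless simple if the $\alpha_j$ decrease in unit steps, a device borrowed from the fusion procedure of integrable models \cite{krs}. We take
\begin{equation}
\alpha_j=n+\kappa+d-j,\qquad \kappa=3dn .
\end{equation}

Consider a term of the product with $l$ transfers in total, and write $(\kappa)_l=\kappa(\kappa+1)\cdots(\kappa+l-1)$. If filter $j$ is preceded by $s$ stays, it meets $\nu=n-(j-1-s)$ photons, so $\alpha_j-\nu=\kappa+d-1-s$. The stays therefore contribute $(\kappa)_d/(\kappa)_l$, wherever they occur. The factors $\nu$ of the transfers contribute $n!/(n-l)!$. Finally, a transfer at filter $j$ lowers the exponent of each later $t_k$ by one, which gives $\prod_{k>j}t_k^{-1}=\sqrt{\alpha_j/\alpha_d}$. Since $r_j^{-2}=\alpha_j+1$, the input $C^n/\sqrt{n!}$ becomes
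\begin{equation}\label{Phi}
\Phi=\frac{Z}{\sqrt{n!}}\sum_{l=0}^d E_l\,\frac{n!}{(n-l)!\,(\kappa)_l}\,C^{n-l}D^l,\qquad \sum_{l=0}^dE_lz^l=\prod_{j=1}^d(1+\epsilon_jz),
\end{equation}
where
\begin{equation}\label{epsZ}
\epsilon_j=u_j\sqrt{\frac{\sigma_j}{1-\sigma_j}\,\frac{\alpha_j(\alpha_j+1)}{\alpha_d}},\qquad
Z=\prod_{j=1}^d\sqrt{1-\sigma_j}\;t_j^{n+1}\left(1-\frac{n}{\alpha_j}\right).
\end{equation}

Any nonzero complex numbers $\epsilon_1,\dots,\epsilon_d$ can be realized. With $S=\sum_j|\epsilon_j|$, it suffices to choose
\begin{equation}\label{settings}
u_j=\frac{\epsilon_j}{\sqrt{S|\epsilon_j|}},\qquad
\frac{\sigma_j}{1-\sigma_j}=\frac{S|\epsilon_j|\,\alpha_d}{\alpha_j(\alpha_j+1)}\le\frac{S|\epsilon_j|}{\kappa}.
\end{equation}
Thus, as in other state engineering methods \cite{dakna,fiurasek}, the settings are found by factoring a polynomial.

To bound the cost, note that $1-\sigma_j\ge e^{-S|\epsilon_j|/\kappa}$ and $1-n/\alpha_j\ge\kappa/(n+\kappa)\ge e^{-n/\kappa}$. Also $t_j^{2(n+1)}\ge e^{-(n+1)/(n+\kappa)}\ge e^{-n/\kappa}$, because $\kappa\le n^2$. Multiplying these bounds, we get
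\begin{equation}\label{Zbound}
Z^2\ge\exp\left(-1-S^2/\kappa\right).
\end{equation}

\section{Heralding through measurements}
For a given $N\ge3$ we set
\begin{equation}\label{par}
\begin{gathered}
M=4(N+1)^3,\qquad k_0=\left\lfloor \frac N2\right\rfloor,\qquad d=2\left\lfloor\frac{N+1}{4}\right\rfloor,\\
n=2M+k_0,\qquad n'=2M+N-k_0,\qquad T=n+n',\qquad \tau=\sqrt{N/T},\qquad\rho=\sqrt{1-\tau^2}.
\end{gathered}
\end{equation}
To the array of Section 2 we add a guide $C'$ with $n'$ photons and one empty guide. This makes $2d+3\le N+4$ guides in all. After the filters, two couplers act as
\begin{equation}\label{tap}
C\to\rho A+\tau x,\qquad D\to\rho x-\tau A,\qquad C'\to\rho B+\tau y .
\end{equation}
The guides $A$ and $B$ then meet in a balanced coupler, and we require $2M$ photons in each of its outputs. This leaves $N$ photons in $x$ and $y$. Without the filters, this is the arrangement of Refs.~\cite{cd,clm}.

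We use the filters to multiply the amplitude for $k$ photons in $x$ by the following polynomial of degree $d$:
\begin{equation}\label{p}
p(k)=\sum_{s=0}^{d/2}\frac{1}{s!}\prod_{q=0}^{s-1}\frac{J^2-q^2}{M-q},\qquad J=\frac{k-k_0}{2}.
\end{equation}
If $0\le k\le N$ and $J$ is an integer, then $|J|\le d/2$. In that case \eqref{p} is the whole terminating series ${}_2F_1(-|J|,|J|;-M;1)$, and the Chu--Vandermonde identity gives
\begin{equation}\label{chu}
p(k)=\frac{(M+J)!\,(M-J)!}{M!^2}.
\end{equation}

To find the settings, identify $C$ and $D$ with their images in \eqref{tap}, and let $\hat n_x$ be the number operator of $x$. Any function $f$ on $\{0,\dots,n\}$ satisfies
\begin{equation}\label{expand}
f(\hat n_x)\,C^n=\sum_{l=0}^n\binom nl(\tau\rho)^l\left\langle\Delta^lf(K_l)\right\rangle C^{n-l}D^l .
\end{equation}
Here $\Delta f(k)=f(k+1)-f(k)$, and the average is over a binomial variable $K_l$ with $n-l$ trials of probability $\tau^2$. Indeed, $x=\tau C+\rho D$, so for $f(k)=z^k$ both sides equal
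\[
\left[\left(1+\tau^2(z-1)\right)C+\tau\rho(z-1)D\right]^n ,
\]
and these exponentials span all functions on $\{0,\dots,n\}$.

Put $c_l=\langle\Delta^lp(K_l)\rangle$. These numbers vanish for $l>d$, and $c_d\ne0$. We define the $\epsilon_j$ by
\begin{equation}\label{design}
\prod_{j=1}^d(1+\epsilon_jz)=\sum_{l=0}^d\frac{(\kappa)_l\,(\tau\rho)^l}{l!}\,\frac{c_l}{c_0}\,z^l .
\end{equation}
In the Appendix we prove that
\begin{equation}\label{est}
1\le c_0\le\frac32,\qquad \frac{S^2}{\kappa}<0.77 .
\end{equation}
In particular \eqref{design} is well defined, and Eq.~\eqref{settings} fixes the remaining couplers. Comparing \eqref{Phi} with \eqref{expand}, we obtain
\begin{equation}
\Phi=\frac{Z}{c_0\sqrt{n!}}\sum_{k=0}^n p(k)\binom nk(\tau x)^k(\rho A)^{n-k}.
\end{equation}
The other two guides are in the state $(\rho B+\tau y)^{n'}/\sqrt{n'!}$.

The last two detectors project $A$ and $B$ onto the normalized state $(A^2-B^2)^{2M}/[4^M(2M)!]$. The monomial that accompanies $x^ky^{N-k}$ is $A^{2M-2J}B^{2M+2J}$. Its overlap with the detected state vanishes unless $J$ is an integer. In that case, as $M$ is even, the overlap is
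\[
\frac{(-1)^J\,(2M-2J)!\,(2M+2J)!}{4^M\,(M-J)!\,(M+J)!}.
\]
The heralded state is therefore
\begin{equation}
\psi=\frac{Z}{c_0}\,\frac{\sqrt{n!\,n'!}\;\tau^N\rho^{4M}}{4^MN!}
\sum_{k\equiv k_0\ (\mathrm{mod}\ 2)}\frac{(-1)^J\,p(k)}{(M-J)!\,(M+J)!}\binom Nk x^ky^{N-k}.
\end{equation}
The factor $1/[(M-J)!\,(M+J)!]$ is the entire error of the unfiltered scheme. By \eqref{chu}, $p(k)$ turns it into a constant, and the binomial theorem gives
\begin{equation}\label{final}
\psi=\frac{Z}{c_0}\,\frac{\sqrt{n!\,n'!}\;\tau^N\rho^{4M}}{4^M\,M!^2\,N!}\;
\frac{(y+ix)^N+(-1)^{k_0}(y-ix)^N}{2\,i^{k_0}} .
\end{equation}
A final balanced coupler sends the orthonormal modes $(y\pm ix)/\sqrt2$ to the two output guides. The result is exactly the NOON state \eqref{noon}, with $e^{i\phi}=(-1)^{k_0}$.

It remains to compute the probability. We introduce
\begin{equation}
g(r)=\frac{r!\,e^r}{r^r},\qquad \beta_r=2^{-r}\binom{r}{\lfloor r/2\rfloor}.
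\end{equation}
The function $g$ is increasing, with $e\le g(r)\le e\sqrt r$ for $r\ge1$. The sequence $\beta_r$ is nonincreasing, and Wallis' inequality reads $\beta_{2M}^2\ge2/[\pi(2M+1)]$. The last fraction in \eqref{final} has squared norm $2^{N-1}N!$. Using $n=\lfloor T/2\rfloor$ and $T=4M+N$, we find
\begin{equation}
P=\|\psi\|^2=\frac{Z^2}{2c_0^2}\;\beta_{2M}^2\;\frac{\beta_{4M}}{\beta_T}\;\frac{g(T)}{g(4M)\,g(N)}
\ \ge\ \frac{Z^2}{c_0^2}\,\frac{1}{\pi e\,(2M+1)\sqrt N}.
\end{equation}
Since $\pi e(2M+1)<69(N+1)^3$, Eqs.~\eqref{Zbound} and \eqref{est} yield
\begin{equation}\label{lower}
P\ge\frac49\,\frac{e^{-1.77}}{69}\,(N+1)^{-7/2}>10^{-3}\,(N+1)^{-7/2}.
\end{equation}
This is the lower bound in \eqref{main}.

\section{Limits on the success probability}
We first compare \eqref{lower} with the modular comb \cite{comb}. There one writes $N=\sum_\ell r_\ell m_\ell$ and injects packets of $r_\ell\ge2$ guides with $m_\ell$ photons each. All $N$ photons are collected in two guides, and the unwanted terms $\ket{N-q,q}$, $0<q<N$, are removed by Fock filters. Let $\mathcal B$ be the set of values of $\min(q,N-q)$ among these terms. In our notation, the probability found in Ref.~\cite{comb} is
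\begin{equation}\label{pcomb}
P_{\rm comb}=\frac{2\,g(N)}{\prod_\ell g(m_\ell)^{r_\ell}}\;\prod_{b\in\mathcal B}\left(\frac{b}{b+1}\right)^N\left(\frac{N-b}{b+1}\right)^2 .
\end{equation}
With $R=\sum_\ell r_\ell$, the first fraction is at most $2\sqrt N\,e^{1-R}$. The factor belonging to each $b$ is the probability that a pair of filters passes $\ket{N,0}$, so it is at most one.

Before filtering, the state is proportional to $\prod_j(x+z_jy)^{\nu_j}$, with positive integers $\nu_j$ and at most $R$ distinct nonzero $z_j$. By the Vandermonde determinant, the sums $\sum_j\nu_jz_j^q$ with $q=1,\dots,R$ cannot all vanish. By Newton's identities, some term with $1\le q\le R$ is then present.

If $R\le N/2$, this $q$ lies in $\mathcal B$ and its factor is at most $(N/2)^2e^{-N/(R+1)}$; we then use $R+1+N/(R+1)\ge2\sqrt N$. If $R>N/2$, we use $N/2\ge2\sqrt N-2$. In both cases,
\begin{equation}\label{combbound}
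P_{\rm comb}\le4N^{5/2}e^{-2\sqrt N}\qquad(N\ge4).
\end{equation}
Hence our array improves on every member of the family by a factor of at least $e^{2\sqrt N-O(\ln N)}$. The bounds \eqref{lower} and \eqref{combbound} guarantee an advantage for all $N\ge600$, although \eqref{combbound} is crude. At $N=100$, the best single-packet comb ($r=m=10$) has probability $1.2\times10^{-13}$, whereas \eqref{lower} exceeds $9\times10^{-11}$.

We now turn to an arbitrary array with input $\ket{n_1,n_2,\dots}$. Let $\hat a=\sum_jU_j\hat a_j$ be one of its two output modes, and put
\[
\eta_j=|U_j|^2,\qquad \mu_j=\eta_jn_j,\qquad \mu=\sum_j\mu_j .
\]
Let $q_k$ be the unconditional probability of $k$ photons in this mode. Measuring other guides does not change $q_k$, so the success probability obeys
\begin{equation}\label{marg}
P\le2\min(q_0,q_N).
\end{equation}
We may assume $\mu>0$. The multinomial theorem gives
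\[
\langle\hat a^{\dagger s}\hat a^s\rangle=s!^2\sum_{k_1+k_2+\dots=s}\;\prod_j\binom{n_j}{k_j}\frac{\eta_j^{k_j}}{k_j!}.
\]
In terms of the Laguerre polynomials $L_k(\xi)=\sum_s\binom ks(-\xi)^s/s!$, this says
\begin{equation}\label{lag}
\sum_kq_kL_k(\xi)=\prod_jL_{n_j}(\eta_j\xi).
\end{equation}
Because $\int_0^\infty e^{-\xi}L_k(\lambda\xi)\,d\xi=(1-\lambda)^k$, it follows that
\begin{equation}\label{gen}
\sum_kq_k(1-\lambda)^k=\int_0^\infty e^{-\xi}\prod_jL_{n_j}(\lambda\eta_j\xi)\,d\xi .
\end{equation}
Taking $\lambda=-1/(2\mu)$ and using $L_k(-\xi)\le e^{k\xi}$ for $\xi\ge0$, we get the first of the two inequalities
\begin{equation}\label{two}
q_N\le2\left(1+\frac1{2\mu}\right)^{-N},\qquad q_0\le\sqrt{\frac{3\pi}{\mu}} .
\end{equation}
The second is proved in the Appendix.

If $\mu\le N/(2\ln N)$, the first inequality gives $q_N\le2/\sqrt N$, since $\ln(1+\xi)\ge\xi/2$ on $[0,1]$. Otherwise the second gives $q_0\le\sqrt{6\pi\ln N/N}$. In either case \eqref{marg} yields the upper bound in \eqref{main}. The argument holds for any measurement of the remaining guides, including an adaptive one.

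\section{A smaller array}
The array of Section 3 needs about $16N^3$ photons. A simpler one surpasses \eqref{combbound} asymptotically with far fewer.

Let $r\ge2$ divide $N$. We inject $N/r$ photons in each input of an $r$-port Fourier coupler and detect vacuum in all but two adjacent outputs. This known building block \cite{pryde,comb} prepares
\begin{equation}
\frac{\left[x^r-(-y)^r\right]^{N/r}}{r^{N/2}\,(N/r)!^{\,r/2}}\,\ket{0,0}=\sum_k\gamma^{(r)}_k\ket{k,N-k}.
\end{equation}
The amplitudes vanish unless $r$ divides $k$, and
\[
|\gamma_0^{(r)}|^2=|\gamma_N^{(r)}|^2=\frac{g(N)}{g(N/r)^r}.
\]
Run backwards, with $r-2$ empty inputs and $N/r$ photons detected in every output, the same coupler projects two guides onto this state.

Prepare the states for $r_1$ and $r_3$ in the guides $(1,2)$ and $(3,4)$, and project the guides $(3,2)$ onto the state for $r_2$. This entanglement swapping leaves the guides $(1,4)$ in
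\[
\sum_k\gamma_k^{(r_1)}\,\overline{\gamma_k^{(r_2)}}\,\gamma_k^{(r_3)}\ket{k,N-k}.
\]
The step can be repeated for any odd number of divisors $r_1,\dots,r_s$. If their least common multiple is $N$, only $k=0$ and $k=N$ survive. We then have an exact NOON state, with probability
\begin{equation}\label{crt}
P=2\prod_{j=1}^s\frac{g(N)}{g(N/r_j)^{r_j}}\ \ge\ \left(e\sqrt N\right)^{-\sum_jr_j}.
\end{equation}
For $N=60$ and divisors $(4,3,5)$, ten guides and $120$ photons give $P\approx2.2\times10^{-8}$. The best single-packet comb ($r=10$, $m=6$) gives $7.7\times10^{-10}$.

For general $N$, let $N'$ be the product of the first $s$ primes, where $s$ is the smallest odd number for which $N'\ge N$. By Chebyshev's estimate these primes are $O(\ln N)$. Their sum is thus $O(\ln^2N)$, and $N'=O(N\ln^2N)$. We first herald the NOON state with $N'$ photons.

If $N'>N$, we pass both arms through couplers of transmissivity $N/N'$, mix the two tapped guides in a balanced coupler, and require $N'-N$ counts in total. For each such outcome the two branches acquire the same amplitude up to a known sign, so an $N$-photon NOON state remains. This step has probability $g(N')/[g(N)g(N'-N)]\ge1/(e\sqrt N)$. Altogether, $P\ge e^{-O(\ln^3N)}$ with $O(\ln^2N)$ guides and $O(N\ln^3N)$ photons.

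\section{Conclusions}
A fixed passive array with Fock inputs can herald an exact NOON state of any size with probability at least of order $N^{-7/2}$, and no such array exceeds order $\sqrt{\ln N/N}$. Feed-forward is therefore not needed for inverse polynomial scaling, while a constant probability is impossible in this setting. The gap between the exponents $1/2$ and $7/2$ remains open.

Like the formulas with which we compare, ours assume ideal sources, couplers and detectors, and do not count the cost of preparing the Fock states. The gain is at large $N$. For a few photons, the circuits of Refs.~\cite{soto,comb} have much higher probabilities.

\section{Appendix}
\subsection*{Proof of the estimates \eqref{est}}
We first show that $p\ge1$ on the real line. The terms $s=0$ and $s=1$ of \eqref{p} are $1$ and $J^2/M\ge0$. Term $s+1$ is term $s$ multiplied by
\[
\frac{J^2-s^2}{(s+1)(M-s)} .
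\]
This factor is nonnegative for $s\le|J|$ and lies in $(-1,0)$ afterwards, because $s<M/2$. The terms with $s\ge1$ thus begin with a nonnegative run and then alternate with decreasing size. Their sum is nonnegative, so $p\ge1$ and $c_0\ge1$.

Next we define
\[
\Lambda=4M-2d,\qquad h(\xi)=\sum_{s=0}^{d/2}\frac{\xi^{2s}}{s!\,\Lambda^s},\qquad \theta=\sqrt{\frac{2d}{\Lambda}} .
\]
From $2d\le N+1$ and $N\ge3$ we have $\Lambda\ge\frac{255}{16}(N+1)^3$ and $\theta\le0.2505/(N+1)$.

As a polynomial in $\xi=k-k_0$, each factor $J^2-q^2=(\xi^2-4q^2)/4$ in \eqref{p} is dominated, coefficient by coefficient and in absolute value, by $(\xi+d)^2/4$. Also $M-q\ge\Lambda/4$. Hence $p$ is dominated in the same sense by $h(\xi+d)$.

For $l\le d$ and $k\ge0$, the mean value theorem gives $\Delta^lp(k)=p^{(l)}(k+\delta)$ for some $\delta\in[0,l]$. As $d\le2k_0$, we have $|k+\delta-k_0|\le k+k_0$. Moreover, $K_l$ is stochastically smaller than $K_0$, and every derivative of $h$ is nondecreasing on $[0,\infty)$. Therefore $|c_l|\le\langle h^{(l)}(W)\rangle$, where $W=K_0+k_0+d$. Taylor's formula now gives, for $\xi\ge0$,
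\begin{equation}\label{taylor}
\sum_l|c_l|\frac{\xi^l}{l!}\le\left\langle h(\xi+W)\right\rangle .
\end{equation}

On the positive axis, $h'/h$ is at most $2\xi/\Lambda$ and also at most $d/\xi$. It is therefore at most their geometric mean $\theta$, which implies
\[
h(\xi+W)\le h(\xi)\,e^{\theta W}\le e^{\xi^2/\Lambda}\,e^{\theta W}.
\]
Since $n\tau^2\le N/2$ and $N\theta\le1$,
\[
\langle e^{\theta K_0}\rangle\le e^{N(e^\theta-1)/2}\le e^{N\theta(1+\theta)/2}\le e^{\theta(N+1)/2}.
\]
Together with $k_0+d\le N+1$, this gives $\langle e^{\theta W}\rangle\le e^{3\theta(N+1)/2}<3/2$. Equation \eqref{taylor} becomes
\begin{equation}\label{growth}
\sum_l|c_l|\frac{\xi^l}{l!}\le\frac32\,e^{\xi^2/\Lambda},
\end{equation}
and $\xi=0$ proves $c_0\le3/2$.

To bound $S$, let $\chi=(\kappa+d)\tau$ and order the $\epsilon_j$ by decreasing modulus. By \eqref{growth} and $c_0\ge1$, the polynomial \eqref{design} has modulus at most $\frac32e^{\xi^2/\Lambda}$ on the circle $|z|=\xi/\chi$. By Jensen's formula, the geometric mean of its modulus on that circle is $\prod_j\max(1,|\epsilon_j|\xi/\chi)$. Consequently,
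\[
\left(\frac{|\epsilon_l|\,\xi}{\chi}\right)^l\le\frac32\,e^{\xi^2/\Lambda}\qquad(l=1,\dots,d).
\]
Choosing $\xi^2=l\Lambda/2$, we find
\begin{equation}
|\epsilon_l|\le\chi\left(\frac32\right)^{1/l}\sqrt{\frac{2e}{l\Lambda}} .
\end{equation}
Now
\[
\sum_{l=1}^d\frac{(3/2)^{1/l}}{\sqrt l}\le\frac32+\sqrt{\frac32}\,\left(2\sqrt d-2\right)\le\sqrt{6d},
\]
so $S^2\le12e\,d\chi^2/\Lambda$. Furthermore, $\chi^2/\kappa=(1+\frac1{3n})^2\,3dn\tau^2\le1.002\cdot\frac32\,dN$. We conclude that
\[
\frac{S^2}{\kappa}\le1.002\,\frac{18e\,d^2N}{\Lambda}\le1.002\cdot\frac{18e}{4}\cdot\frac{16}{255}<0.77 .
\]

\subsection*{Proof of the vacuum bound in \eqref{two}}
We use two classical facts about the Bessel function $J_0$ \cite{szego}. For $\xi>0$,
\[
|J_0(\xi)|\le\sqrt{\frac{2}{\pi\xi}},\qquad e^{-\xi}L_k(\xi)=\frac1{k!}\int_0^\infty e^{-u}u^kJ_0\!\left(2\sqrt{u\xi}\right)du .
\]
The first implies $|J_0(\xi)|\le(1+\xi^2)^{-1/4}$ for $\xi\ge1$. The same bound holds for $\xi\le1$, where the product over the zeros of $J_0$ gives $0\le J_0(\xi)\le e^{-\xi^2/4}$.

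The function $(1+4u\xi)^{-1/4}$ is concave in $1/u$, and for $k\ge1$ the mean of $1/u$ under the weight $e^{-u}u^k/k!$ is $1/k$. Hence
\begin{equation}\label{lagbound}
|L_k(\xi)|\le e^{\xi}\,(1+4k\xi)^{-1/4},
\end{equation}
which is also true for $k=0$. From \eqref{gen} with $\lambda=1/2$,
\begin{equation}\label{I}
q_0\le I=\int_0^\infty e^{-\xi}\prod_jL_{n_j}(\eta_j\xi/2)\,d\xi .
\end{equation}

Suppose first that every $\mu_j\le\mu/3$. The inputs can then be split into two groups, each with $\sum\mu_j\ge\mu/3$, so that $\prod(1+2\mu_j\xi)\ge2\mu\xi/3$ in each group. Using \eqref{lagbound} and $\sum_j\eta_j=1$, we get
\[
I\le\int_0^\infty e^{-\xi/2}\left(\frac{2\mu\xi}{3}\right)^{-1/2}d\xi=\sqrt{\frac{3\pi}{\mu}} .
\]

Suppose instead that $\mu_1>\mu/3$. Equation \eqref{lag} holds for any nonnegative weights with sum at most one, as the remainder can be assigned to an empty input. Thus
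\[
L_{n_1}(\eta_1\xi/2)=\sum_kq'_kL_k(\xi),\qquad \prod_{j\ge2}L_{n_j}(\eta_j\xi/2)=\sum_kq''_kL_k(\xi),
\]
where $q'$ and $q''$ are probability distributions. The first is binomial, with $n_1$ trials of probability $\eta_1/2$, and has variance $V\ge\mu_1/4>\mu/12$. Its characteristic function has modulus at most $e^{-2V\omega^2/\pi^2}$ for $|\omega|\le\pi$, so Fourier inversion gives $q_k'\le\sqrt{\pi/(8V)}$. By the orthonormality of the Laguerre polynomials,
\[
I=\sum_kq_k'q_k''\le\max_kq_k'\le\sqrt{\frac{3\pi}{2\mu}} .
\]
In both cases $q_0\le\sqrt{3\pi/\mu}$.

\end{document}
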